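# Deciding Equilibrium Design for Stochastic Games and Games with Temporal Goals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Equilibrium design asks for subsidies under which every Nash equilibrium of a concurrent game satisfies a temporal specification. We solve this problem for discounted concurrent stochastic games with any number of players and randomised strategies. Subsidies may depend on the whole history of states, but the principal does not see actions. We show that the best probability with which an LTL specification can be guaranteed in all equilibria is the value of a zero-sum parity game. This value is algebraic and computable, and for GR(1) specifications it can be compared with a threshold in PSPACE. The least budget that buys a given probability can be computed to any precision, together with a near-optimal scheme. The same approach settles the A-Nash implementation problem of Hyland, Gutierrez and Wooldridge: for deterministic games whose players have LTL goals and mean-payoff rewards, the existence of a suitable finite-state scheme is 2EXPTIME-complete.

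## 1 Introduction

Rational verification treats the components of a concurrent system as players, and asks which temporal properties hold when their strategies form a Nash equilibrium. When the answer is unwelcome, one would like to repair the system by paying its components. Gutierrez, Najib, Perelli and Wooldridge [10] called this *equilibrium design*. In the *strong* form of the problem, a principal adds subsidies to the players' rewards so that equilibria exist and all of them satisfy a formula $\varphi$. Their games are deterministic, their strategies are pure, and a scheme is a table of integers indexed by players and states. A budget therefore leaves finitely many schemes, and an algorithm can guess one and verify it.

Both steps fail in richer models. Subsidies that depend on the history are strictly more powerful [13, 20], but there are infinitely many of them. Hyland, Gutierrez and Wooldridge [13] posed the strong problem for finite-state schemes and players with temporal goals, and left it without a decision procedure. Verification is an obstacle too. With randomised strategies, the constrained existence of Nash equilibria is undecidable for mean payoffs [24]. For discounted payoffs it is at least as hard as the open target discounted-sum problem, already with pure strategies [6].

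This paper solves the design problem without having to verify arbitrary schemes. We recast the principal's task as a zero-sum game. In each round the principal decides how the players value the possible next states, and an adversary picks an equilibrium of the resulting one-shot game. No scheme does better than the value of this game, and good strategies in it can be turned into schemes.

For discounted stochastic games, this determines the best probability that subsidies can guarantee, and it reduces the optimal budget to a finite-horizon problem. For players with temporal goals, a refinement settles the problem of [13]. Table 1 lists the results.

| | LTL specification | GR(1) specification |
|---|---|---|
| Strong Implementation, stochastic games (Thm. 9) | in 3EXPTIME, 2EXPTIME-hard | in PSPACE |
| Opt-SI, stochastic games (Thm. 13) | computable to any precision | computable to any precision |
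| A-Nash Implementation, LTL goals (Thm. 18) | 2EXPTIME-complete | 2EXPTIME-complete |

*Table 1: Main results.*

## 2 Preliminaries

**Specifications.** We use LTL with its standard semantics, and its fragment GR(1) of formulae $\bigwedge_j \mathbf{GF}\psi_j\to\bigwedge_j\mathbf{GF}\chi_j$ with $\psi_j,\chi_j$ propositional. A *parity condition* assigns positive integer priorities to states. It holds if the largest priority seen infinitely often is even.

An LTL formula $\varphi$ has a deterministic parity automaton with $2^{2^{O(|\varphi|)}}$ states and $2^{O(|\varphi|)}$ priorities [21]. A GR(1) formula has one of polynomial size: let one counter cycle through the $\psi_j$ and another through the $\chi_j$. The priority is 4 when the second wraps around, 3 when only the first does, and 2 otherwise.

**Arenas.** An *arena* has players $N=\{1,\dots,n\}$, finite action sets $\mathrm{Ac}_i$, a finite set $\mathrm{St}$ of states labelled by atomic propositions, and an initial state $s_0$. An explicit table $\mathrm{tr}$ maps each state and action profile to a rational distribution on states. The arena is *deterministic* if each distribution is a single state.

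A state $t$ is a *successor* of $s$ if some profile leads from $s$ to $t$ with positive probability. A *path* is an infinite sequence $s_0s_1\cdots$ of successors. Its prefixes $h_k=s_0\cdots s_k$ are *histories*, and $h_k$ has length $k$ and last state $\mathrm{last}(h_k)=s_k$. A *full history* also records the action profiles.

Taking the product with a deterministic automaton does not change the histories. We therefore assume that $\varphi$ is a parity condition on the arena, with priorities in $\{1,\dots,d\}$, and account for the product in complexity bounds. The maximum number $m$ of successors of a state is unaffected.

**Nash equilibrium.** A *strategy* maps full histories to distributions on a player's actions. A strategy profile is an *$\eta$-equilibrium* if no player can raise her expected payoff by more than $\eta$ by changing her strategy. It is a *Nash equilibrium* if this holds for $\eta=0$, and *subgame perfect* if it is a Nash equilibrium after every full history.

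**Real arithmetic.** The first-order theory of the ordered field of reals is decidable, and every number definable in it is algebraic and computable. A prenex sentence of length $l$ with $k\ge2$ variables and $b$ quantifier blocks can be decided in time $l^{k^{O(b)}}$, and in polynomial space if $b$ is fixed [22].

## 3 From Subsidy Schemes to a Zero-Sum Game

A *discounted game* $\mathcal G$ consists of an arena, integer weights $w_i:\mathrm{St}\to[0,W]$ and a rational discount factor $\delta\in(0,1)$. Non-negative weights lose no generality, since adding a constant changes no preference.

**Definition 1.** A *subsidy scheme* is a bounded function $\kappa$ from histories to $\mathbb R_{\ge0}^N$. In the game $(\mathcal G,\kappa)$, player $i$ receives $\sum_k\delta^k(w_i(s_k)+\kappa_i(h_k))$. The *cost* of $\kappa$ is the supremum over paths of $\sum_k\delta^k\sum_i\kappa_i(h_k)$.

**Definition 2.** The *guarantee* of $\kappa$ is the infimum of $\Pr_\sigma[\varphi]$ over the Nash equilibria $\sigma$ of $(\mathcal G,\kappa)$. For $\beta\in[0,\infty]$, let $V(\beta)$ be the supremum of the guarantees of schemes of cost at most $\beta$.

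Equilibria always exist (Lemma 7), so no guarantee is vacuous. Actions that the principal can see are modelled by recording them in the state.

**One round.** For a state $s$ and functions $u_i:\mathrm{St}\to\mathbb R$, let $G_s(u)$ be the one-shot game in which the players act at $s$, and player $i$ receives $u_i(t)$ if the next state is $t$. For $x\in\mathbb R^{\mathrm{St}}$ define
$$F_s(x)=\sup_{u}\ \min_{\alpha\in \mathrm{NE}(G_s(u))}\ \mathbb E_{s,\alpha}[x(t)],$$
where NE denotes the set of mixed Nash equilibria. The map $F=(F_s)_s$ fixes constant vectors and satisfies
$$x\le x'+c\ \Longrightarrow\ F(x)\le F(x')+c\qquad(c\ge0).\tag{1}$$
In particular, it is monotone and continuous.

**Example 3.** If one player chooses the successor, then $F_s(x)$ is the maximum of $x$ over the successors. If three players vote and any two who agree prevail, it is the minimum, since a unanimous vote is an equilibrium for every $u$. If two players choose bits and the successor is $t_{a_1\oplus a_2}$, it is $(x(t_0)+x(t_1))/2$: uniform play is always an equilibrium, and it is the only one when $u$ defines matching pennies.

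**Infinitely many rounds.** Let $\mathrm{St}_k$ be the set of states of priority $k$. For $x\in[0,1]^{\mathrm{St}}$ and $y\in[0,1]^{\mathrm{St}_k}$, let $x[y]$ be $x$ with its $\mathrm{St}_k$-coordinates replaced by $y$. Put $\mathrm{val}_0(x)=x$. For $k\ge1$ put
$$H(y)=F\big(\mathrm{val}_{k-1}(x[y])\big)\big|_{\mathrm{St}_k},\qquad \mathrm{val}_k(x)=\mathrm{val}_{k-1}(x[y^*]),$$
where $y^*$ is the greatest fixed point of $H$ if $k$ is even, and the least if $k$ is odd.

Every $\mathrm{val}_k$ satisfies (1). Indeed, if $\mathrm{val}_{k-1}$ does, then $H$ is monotone and continuous. So $y^*$ is the limit of the iterates of $H$ from 1 or from 0, and (1) passes to these iterates.

The vector $\mathrm{val}_d(x)$ does not depend on $x$. We call it the *design value* $v$. The next lemma, proved in the appendix, says that $v$ is the value of the zero-sum game from the introduction. We write $D(h\,\cdot)$ for the vector $t\mapsto D(ht)$.

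**Lemma 4.** *Let $r\in(0,1)$ be rational.*

**(a)** *If $r<v(s_0)$, one can construct a computable function $D$ from histories to $[0,1]\cap\mathbb Q$, with $D(s_0)=r$, such that:*

- *$F_{\mathrm{last}(h)}(D(h\,\cdot))>D(h)$ whenever $D(h)>0$;*
- *once $D$ is 0 it stays 0;*
- *every path on which $D$ never vanishes satisfies $\varphi$.*

**(b)** *If $r>v(s_0)$, there is a function $D$ from histories to $[0,1]$, with $D(s_0)=r$, such that:*

- *$F_{\mathrm{last}(h)}(D(h\,\cdot))\le D(h)$ for all $h$;*
- *once $D$ is 1 it stays 1;*
- *$D$ reaches 1 on every path that satisfies $\varphi$.*

## 4 Equilibrium Design: Stochastic Games

We first ask what subsidies can achieve at any price.

**Definition 5 (Strong Implementation).** Given a discounted game, a formula $\varphi$ and a rational $p$, decide whether $V(\infty)\ge p$.

The principal does not control the players' continuation payoffs exactly, because they depend on which equilibrium is played later. We overcome this by making all later stakes negligible compared with the present one.

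**Lemma 6.** *Suppose that all weights are equal. For rationals $r<v(s_0)$ and $\varepsilon>0$, one can construct a computable scheme with cost at most $\varepsilon$ and guarantee at least $r$.*

*Proof.* We may assume $r>0$. Take $D$ from Lemma 4(a). Let $h$ end in $s$, with $D(h)>0$. There is $u$ such that every equilibrium $\alpha$ of $G_s(u)$ satisfies
$$\mathbb E_{s,\alpha}[D(ht)]>D(h).\tag{2}$$
After an affine rescaling, $u$ takes values in $[0,1]$. By compactness, (2) holds for all $3\eta$-equilibria, for some rational $\eta>0$. Rounding $u$ by at most $\eta$ gives a rational $u^h$ with values in $[0,1]$, and a rational $\eta_h>0$, such that (2) holds for all $\eta_h$-equilibria of $G_s(u^h)$. This property is decidable, so such a pair can be found by search. If $D(h)=0$, put $u^h=0$ and $\eta_h=1$.

Let $\eta_k$ be the least of $\delta$ and the numbers $\eta_h$ for $h$ of length $k$. Put $c_0=\varepsilon/(2n)$ and $c_{k+1}=c_k\eta_k/2$, so that $\sum_{j>k}c_j\le\eta_kc_k$. Define $\kappa(s_0)=0$ and
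$$\kappa_i(ht)=\delta^{-(k+1)}c_k\,u^h_i(t)\qquad\text{for $h$ of length $k$}.$$
This scheme is bounded because $c_k\le c_0\delta^k$, and it costs at most $2nc_0=\varepsilon$. Up to a constant, player $i$ receives
$$\sum_k c_k\,u_i^{h_k}(s_{k+1}).\tag{3}$$

Consider a Nash equilibrium, and a full history of length $k$ that it reaches with positive probability. Let $h$ be its sequence of states. The mixed actions played there form an $\eta_k$-equilibrium of $G_{\mathrm{last}(h)}(u^h)$. Otherwise some player could gain more than $\eta_kc_k$ in this round and lose at most $\eta_kc_k$ afterwards.

By (2), $\mathbb E[D(h_k)]$ is therefore non-decreasing in $k$, so $\Pr[D(h_k)>0]\ge r$. These events decrease with $k$, and $\varphi$ holds on their intersection. ∎

The converse holds for all payoffs that are continuous in the product topology on paths. This includes the payoffs of every game $(\mathcal G,\kappa)$.

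**Lemma 7.** *For any continuous payoff functions on paths and any $r>v(s_0)$, there is a subgame-perfect equilibrium $\sigma$ with $\Pr_\sigma[\varphi]\le r$.*

*Proof.* We may assume that $r$ is rational. Take $D$ from Lemma 4(b), or $D\equiv1$ if $r\ge1$. The space of paths is compact, so each payoff $U_i$ is a uniform limit of functions $U_i^T$ that depend only on $h_T$.

Solve the game with payoffs $U^T$ by backward induction on histories of states. At $h$, the continuation payoffs depend only on the next state, so the players face a game $G_{\mathrm{last}(h)}(u)$. By the definition of $F$, it has an equilibrium $\alpha_h^T$ under which
$$\mathbb E[D(ht)]\le F_{\mathrm{last}(h)}(D(h\,\cdot))\le D(h).\tag{4}$$
Choose this equilibrium at $h$, and choose arbitrarily at histories of length at least $T$. The resulting profile is subgame perfect for $U^T$.

Along a diagonal subsequence, $\alpha_h^T$ converges for every $h$. Let $\sigma$ be the limit profile. Expected payoffs after any full history are continuous under pointwise convergence of strategies, being uniform limits of polynomials in finitely many coordinates. So the equilibrium inequality for each fixed deviation passes to the limit, and $\sigma$ is subgame perfect for $U$.

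Inequality (4) passes to the limit too. Hence $\Pr_\sigma[D(h_k)=1]\le\mathbb E_\sigma[D(h_k)]\le r$. These events increase with $k$, and their union contains every path that satisfies $\varphi$. ∎

**Theorem 8.** *For every $\beta>nW/(1-\delta)$, including $\beta=\infty$, we have $V(\beta)=v(s_0)$. The same holds if guarantees are taken over subgame-perfect equilibria.*

*Proof.* Lemma 7 gives the upper bound. For the lower bound, *level* the weights by paying $W-w_i(s)$ to player $i$ at each visit to $s$. This costs at most $nW/(1-\delta)$. Then add the scheme of Lemma 6. ∎

**Theorem 9.** *The number $V(\infty)$ is algebraic and computable. Strong Implementation is in PSPACE for GR(1) specifications. For LTL specifications it is in 3EXPTIME and is 2EXPTIME-hard.*

*Proof.* The graph of $F$ is defined by a formula of real arithmetic with a constant number of quantifier blocks and size polynomial in the product arena. The graph of $\mathrm{val}_k$ is defined using two copies of the formula for $\mathrm{val}_{k-1}$. One says that $y^*$ is a fixed point, and the other that it is extremal.

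So $v$ is defined by a prenex formula with $O(d)$ blocks, whose length is $2^{O(d)}$ times a polynomial in the size of the product. The upper bounds follow from Section 2.

For hardness we reduce from two-player turn-based LTL games on graphs, which are 2EXPTIME-hard [3]. Let player 1 move at the system's vertices. At the environment's vertices let three players vote, with player 1 breaking ties. By Example 3, $F$ takes maxima at the former and minima at the latter. If $v(s_0)>0$, the system wins by keeping the function of Lemma 4(a) positive. If $v(s_0)<1$, the environment wins by keeping the function of Lemma 4(b) below 1. So the system wins exactly when $V(\infty)\ge1$. ∎

**Case with mean payoffs.** Suppose that players maximise the expected limit-inferior average of $w_i+\kappa_i$. Call $\kappa$ *settling* if each $w_i(s_k)+\kappa_i(h_k)$ converges as $k\to\infty$, uniformly over paths.

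**Corollary 10.** *In a stochastic mean-payoff game, the supremum of the guarantees of settling schemes is $v(s_0)$.*

*Proof.* A settling scheme gives continuous payoffs, so Lemma 7 applies. Conversely, level the weights and pay in round $k$ the sum of the first $k$ terms of (3). The mean payoff is then (3) up to a constant, and the proof of Lemma 6 applies. ∎

## 5 Optimality of Solutions

With a smaller budget the weights cannot be levelled, and the principal has to work with the players' own interests.

**Definition 11 (Opt-SI).** Given a discounted game, a formula $\varphi$ and a rational $p$, find $\beta^*=\inf\{\beta:V(\beta)\ge p\}$, where $\inf\emptyset=\infty$.

Truncating the game approximates the players' payoffs, but a finite prefix need not say anything about $\varphi$. The design value supplies the missing terminal condition.

Fix a horizon $T$. A *bonus table within $\beta$* assigns to each history $h$ of length $T$ a vector $b(h)\in\mathbb R_{\ge0}^N$ with $\sum_ib_i(h)\le\beta$. Let $\mathcal G_T(b)$ be the $T$-round game with payoffs $\sum_{k\le T}\delta^kw_i(s_k)+b_i(h_T)$. Define
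$$V_T(\beta)=\sup_{b\text{ within }\beta}\ \min_{\sigma\in\mathrm{NE}(\mathcal G_T(b))}\mathbb E_\sigma[v(s_T)],\qquad e_T=\frac{nW\delta^{T+1}}{1-\delta}.$$

**Proposition 12.** *For every finite $\beta\ge0$ we have $V(\beta)\le V_T(\beta+e_T)$, and $V_T(\beta)\le V(\beta')$ for all $\beta'>\beta+e_T$.*

*Proof.* Let $\kappa$ cost at most $\beta$, and let $\xi>0$. For each history $h$ of length $T$, Lemma 7 gives an equilibrium $\sigma^h$ of the continuation of $(\mathcal G,\kappa)$ after $h$ in which $\varphi$ has probability at most $v(\mathrm{last}(h))+\xi$.

Let $b_i(h)$ be the expectation, under $\sigma^h$ after $h$, of player $i$'s discounted subsidies along the whole path plus her discounted weights after round $T$. This table is within $\beta+e_T$.

Any equilibrium $\sigma$ of $\mathcal G_T(b)$, followed by the profiles $\sigma^h$, is an equilibrium of $(\mathcal G,\kappa)$. Indeed, a deviator gains nothing after round $T$, so she receives at most what her first $T$ rounds earn in $\mathcal G_T(b)$. In this equilibrium $\varphi$ has probability at most $\mathbb E_\sigma[v(s_T)]+\xi$. The first inequality follows.

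For the second, let $p'<V_T(\beta)$ and $\xi>0$. By compactness and rounding down, there are a rational table $b$ within $\beta$ and a rational $\eta>0$ such that every $\eta$-equilibrium of $\mathcal G_T(b)$ has $\mathbb E[v(s_T)]>p'$. We may take $\eta\le\beta'-\beta-e_T$.

Pay $\delta^{-T}b(h_T)$ in round $T$. Afterwards level the weights, and add the scheme of Lemma 6 from $s_T$, with cost at most $\eta$ and guarantee at least $v(s_T)-\xi$. The total cost is at most $\beta'$.

Each payoff now differs from that of $\mathcal G_T(b)$ by a constant plus a quantity in $[0,\eta]$. So the first $T$ rounds of any equilibrium form an $\eta$-equilibrium of $\mathcal G_T(b)$. After each full history of length $T$ that has positive probability, the continuation is an equilibrium under the scheme of Lemma 6. Hence $\varphi$ has probability at least $p'-\xi$. ∎

**Theorem 13.** *It is decidable whether $\beta^*$ is finite. If it is, then for every rational $\varepsilon>0$ one can compute $\beta^*$ within $\varepsilon$, and construct a computable scheme with cost at most $\beta^*+\varepsilon$ and guarantee at least $p-\varepsilon$.*

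*Proof.* By Theorem 8, $\beta^*$ is finite exactly when $p\le v(s_0)$. In that case choose $T$ with $e_T\le\varepsilon/4$. The number $\beta_T=\inf\{\beta\ge0:V_T(\beta)\ge p\}$ is definable in real arithmetic, and $|\beta_T-\beta^*|\le e_T$ by Proposition 12.

Choose a rational $\beta\in(\beta_T,\beta_T+\varepsilon/4]$. Apply the second construction in that proof with $p'=p-\varepsilon/2$, $\xi=\varepsilon/2$ and $\beta'=\beta+e_T+\varepsilon/4$. The pair $(b,\eta)$ can be found by search, because its defining property is decidable. ∎

## 6 Equilibrium Design: Players with Temporal Goals

In this section the arena is deterministic and strategies are pure finite-state machines that read action profiles, as in [10, 13]. Each player $i$ also has an LTL goal $\gamma_i$, which no payment can override. Schemes are *finite-state*: $\kappa(h)$ is determined by the state that a finite automaton reaches on $h$.

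All outcomes are then ultimately periodic. The payoff of player $i$ is a pair, ordered lexicographically. Its first component is 1 if $\gamma_i$ holds and 0 otherwise. Its second is the mean of $w_i+\kappa_i$.

**Definition 14 (A-Nash Implementation).** Given such a game and an LTL formula $\varphi$, decide whether some finite-state scheme has a Nash equilibrium and has no Nash equilibrium that violates $\varphi$.

The problem is stated in [13] with taxes that may depend on actions. That version is a special case: record the previous state and action profile in the current state, and subtract costs and taxes from a large constant.

Up to an additive constant, $w+\kappa$ can be any finite-state function $R$ from histories to $\mathbb R^N$. We call $R$ a *reward machine*, and call it *safe* if none of its equilibria violates $\varphi$.

**Lemma 15.** *An instance is positive if and only if* (a) *the game with goals alone has an equilibrium that satisfies $\varphi$, and* (b) *a safe reward machine exists.*

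*Proof.* Both conditions are necessary, since an equilibrium under any scheme is an equilibrium for the goals alone. Conversely, let $\sigma$ witness (a), with outcome $\pi$, and let $R$ be safe. Modify $R$ to pay every player its largest output for as long as the history follows $\pi$. Then $\sigma$ is an equilibrium. Payoffs have changed only on $\pi$, where they have not decreased. So any equilibrium with another outcome was already an equilibrium under $R$, and satisfies $\varphi$. ∎

It remains to decide (b). As before, we take the goals to be parity conditions on the arena. The *replies* of player $i$ to a profile $a$, or to its part $a_{-i}$, are the states $\mathrm{tr}(s,(a_{-i},a_i'))$ for $a_i'\in\mathrm{Ac}_i$. In her *punishment game*, the others announce $a_{-i}$ in each round and she then chooses a reply. Let $\mathrm{Win}_i$ be the set of states from which she can force $\gamma_i$ in this game.

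The principal again ranks successors, but two things change. A finite-state scheme can shrink the stakes only boundedly often. Also, a finite-state player who must occasionally pay a fine to reach her goal can always do better by paying less often, and the principal can exploit this.

A *labelling* specifies the following for each history $h$ and player $i$:

- a ranking $u_i^h$ from the successors of $\mathrm{last}(h)$ to $\{1,\dots,m\}$, with those in $\mathrm{Win}_i$ strictly above the rest;
- whether $i$ is *fined* at $h$, which is allowed only if $\mathrm{last}(h)\in\mathrm{Win}_i$.

Put $\mathrm{base}_i(h)=\min_{a_{-i}}\max_{a_i}u_i^h(\mathrm{tr}(\mathrm{last}(h),a))$. A player is *content* with a profile if she ranks none of her replies above the actual successor. The step from $h$ to $ht$ is:

- a *drop* for $i$ if $u_i^h(t)<\mathrm{base}_i(h)$;
- a *shift* if $u_i^h(t)\ne\mathrm{base}_i(h)$ for some $i$;
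- *$L$-stable*, for $L\subseteq N$, if some profile leading to $t$ contents every player $i$ who is in $L$ or has a reply to it in $\mathrm{Win}_i$.

An $L$-stable step is also $\emptyset$-stable. Given a path, let $L$ be the set of players whose goals it violates. The path is *sustainable* if all its steps are $L$-stable, it avoids $\mathrm{Win}_i$ for every $i\in L$, and it has finitely many fines.

The *permit game* of player $i$ from $h$ is her punishment game with further rules. She starts with a permit and holds at most one. Her opponent may issue a permit in any round. She may not make a drop, and each of her fines after $h$ uses up a permit. She loses if she has no legal move. She wins an infinite play if $\gamma_i$ holds or only finitely many permits are issued.

**Definition 16.** A *certificate* is a finite-state labelling such that:

- **(C1)** every sustainable path satisfies $\varphi$;
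- **(C2)** for some $K$, every history whose steps are all $\emptyset$-stable has at most $K$ shifts;
- **(C3)** each player $i$ wins her permit game from every history that ends in $\mathrm{Win}_i$.

**Proposition 17.** *A safe reward machine exists if and only if a certificate exists.*

The proof is in the appendix. Certificates no longer involve mean payoffs, so we can search for them with automata.

**Theorem 18.** *A-Nash Implementation is 2EXPTIME-complete.*

*Proof.* Condition (a) of Lemma 15 is in 2EXPTIME, and it is 2EXPTIME-hard for $\varphi=\top$ [13, Theorems 1 and 2]. Since (b) is trivial for $\varphi=\top$, this gives hardness. It remains to decide whether a certificate exists.

The product arena and the sets $\mathrm{Win}_i$ can be computed in doubly exponential time. Label each node of the tree of histories with its product state, rankings and fines. A deterministic automaton of doubly exponential size checks that the labels are well formed.

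Priorities, stability and membership in $\mathrm{Win}_i$ can now be read from the labels. So an alternating parity tree automaton with only exponentially many states and priorities checks (C1) and (C3):

- A violation of (C1) is recognised along a branch by a Büchi automaton that guesses $L$ and the largest recurring priority of each of the $n+1$ conditions. We run its dual on all branches.
- For (C3), the automaton plays the permit game. It stores $i$, the permit bit, and the largest priority of $\gamma_i$ since the last issue of a permit. It emits that priority at each issue, and emits 0 otherwise.

An alternating parity tree automaton has an equivalent nondeterministic one with exponentially many states and polynomially many priorities [19, 21]. We thus obtain an emptiness game of doubly exponential size with exponentially many priorities. In it, Builder chooses labels and transitions, and Pathfinder chooses successors.

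Add a bit that records whether all steps so far are $\emptyset$-stable. Call a move *costly* if it is a shift and leaves this bit true. Condition (C2) asks Builder to win with a bounded number of costly moves.

Let $X_{-1}=\emptyset$. Let $X_k$ be Builder's winning region in the variant where a costly move ends the play, and wins exactly when it enters $X_{k-1}$. By induction, $X_k$ is the set of positions from which Builder wins with at most $k$ costly moves. These sets increase, and stabilise within as many iterations as there are positions. Each iteration solves a parity game in doubly exponential time.

If a certificate exists, the initial position lies in some $X_k$. Conversely, if it lies in $X_k$, then positional strategies for these games, together with a counter, define a certificate. ∎

## 7 Conclusions & Related and Future Work

**Design vs. verification: connections with computer science.** Equilibrium design was introduced in [10], following work on taxation in Boolean games [25], and was extended to welfare constraints in [11]. History-dependent incentives are studied in [13], for LTL[F] utilities in [14], and with a per-round budget in [20]. These works use pure strategies. The levelling of weights appears in [13, 25], and a separation like Lemma 15 underlies the characterisation by deviation graphs in [13].

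Lemma 4 adapts Martin's auxiliary game [16], the fixed-point solution of concurrent parity games [2], and fixpoint games [4]. The study of concurrent games through their one-shot forms follows [5]. The proof of Proposition 17 uses the punishment characterisation of equilibria [24], the rare visits to good priorities known from mean-payoff parity games [7], and edge splitting [9, 15]. The new ingredients are the operator $F$, the reduction of arbitrary schemes to it, and the certificates of Section 6.

**Design vs. implementation: connections with economic theory.** When actions are observed, payments can make a chosen profile dominant [18]. The operator $F$ measures how much of this power survives when they are hidden. Separating incentives by scale is familiar from virtual implementation [1]. The limit argument in Lemma 7 is that of Fudenberg and Levine [8], applied to equilibria chosen to satisfy (4).

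**Design vs. reward shaping: connections with AI.** Rewards have been designed to install a given equilibrium in zero-sum Markov games [12, 26], to steer potential games [17], and to make a single agent satisfy a temporal formula [23]. Theorems 8 and 13 cover general-sum games and all their history-dependent equilibria.

**Future work: robustness and budgets.** Our schemes rely on exact optimisation by the players and on known weights that depend only on states. The guarantees in Sections 4 and 5 are suprema, and we do not decide whether they are attained. We optimise the budget only for discounted games, and Corollary 10 covers only settling schemes. The gap for LTL in Theorem 9 also remains.

## A Proofs

### Proof of Lemma 4

Define a game $\Gamma_k(x)$ on positions $(s,r)$, with $r>0$ rational. If $s$ has priority above $k$, the play stops, and Prover wins exactly when $r<x(s)$. Otherwise Prover must choose a rational $z\in[0,1]^{\mathrm{St}}$ with $F_s(z)>r$. Refuter chooses a successor $t$ with $z(t)>0$, and the play moves to $(t,z(t))$. Prover wins an infinite play if it satisfies the parity condition.

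We show by induction on $k$ that Prover wins from $(s,r)$ whenever $r<\mathrm{val}_k(x)(s)$. This is immediate for $k=0$.

For $k\ge1$, a *phase $y$* consists in following a winning strategy of $\Gamma_{k-1}(x[y])$. It can start whenever $r<\mathrm{val}_{k-1}(x[y])(s)$. If the phase lasts forever, or stops at a priority above $k$, Prover wins $\Gamma_k(x)$. Otherwise it ends at a position $(s,r)$ with $s\in\mathrm{St}_k$ and $r<y(s)$.

Suppose in the latter case that $y=H(y')$. Then $r<F_s(\mathrm{val}_{k-1}(x[y']))$. By continuity, Prover can choose a rational $z$ with $F_s(z)>r$ whose positive coordinates are strictly below those of $\mathrm{val}_{k-1}(x[y'])$. Whatever Refuter does, a phase $y'$ can start.

If $k$ is even, Prover uses $y^*=H(y^*)$ in every phase. A play with infinitely many phases has largest recurring priority $k$, so she wins it.

If $k$ is odd, the iterates $y^j=H^j(0)$ converge to $y^*$. By continuity she can start with some phase $y^j$, and each new phase lowers $j$. Phase $y^0=0$ cannot end in $\mathrm{St}_k$, because $r>0$. So she wins in this case too.

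The strategy is computable when $x$ is algebraic, since all vectors involved are definable in real arithmetic and all choices can be found by search.

For (a), follow Prover's strategy in $\Gamma_d(0)$ from $(s_0,r)$. Let $D(h\,\cdot)$ be her choice at $h$ if $D(h)>0$, and 0 otherwise.

For (b), the operator $x\mapsto1-F(1-x)$ also fixes constants and satisfies (1). With all priorities increased by one, its nested fixed point is $1-v$. Apply the argument for (a) to this operator and to $1-r$, and subtract the resulting function from 1. ∎

### Proof of Proposition 17: from a certificate to a safe machine

*Mark* a step of a history if it is a shift, or if for some $L$ it is the first step that is not $L$-stable. Let $J(h)$ count the marked steps of $h$, and let $K'=K+2^n$. Put $Z_i(s_0)=0$ and
$$Z_i(ht)=Z_i(h)+\big(u_i^h(t)-\mathrm{base}_i(h)\big)(m+1)^{-J(h)}\qquad\text{if }J(h)\le K'.$$
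If $J(h)>K'$, put $Z_i(ht)=Z_i(h)$. Let $R_i(h)$ be $Z_i(h)-1$ if $i$ is fined at $h$, and $Z_i(h)$ otherwise. Then $R$ is finite-state.

Player $i$ can compute the next actions of finite-state opponents. So she has the following finite-state continuations from any history $h$.

1. If $h$ ends in $\mathrm{Win}_i$, she obtains at least $(1,Z_i(h)-1/k)$, for any $k$. She follows a finite-state winning strategy of the permit game and imagines that a permit is issued every $k$ rounds.
2. Otherwise she obtains at least $(0,Z_i(h))$. She chooses replies of highest rank, so $Z_i$ never decreases. If the play enters $\mathrm{Win}_i$, she switches to forcing $\gamma_i$. If it does not, she is never fined.

Let $\pi$ be the outcome of an equilibrium under $R$, and let $L$ be the set of players whose goals it violates. We show that $\pi$ is sustainable, so that it satisfies $\varphi$ by (C1).

By continuation 1, $\pi$ avoids $\mathrm{Win}_i$ for $i\in L$. Each $Z_i$ is eventually constant along $\pi$. If $i$ were fined infinitely often, then by ultimate periodicity her mean reward would be below that constant. Continuation 1, started at a late fine, would be profitable.

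Finally, suppose that the step from $h$ to $ht$ is the first on $\pi$ that is not $L$-stable. This step is marked, and $J=J(h)\le K'$ by (C2). The profile played there fails to content some player $i$ who is in $L$ or has a reply in $\mathrm{Win}_i$. Her highest-ranked reply $t'$ satisfies
$$Z_i(ht')\ge Z_i(ht)+(m+1)^{-J}.$$
After $ht$, the value $Z_i$ increases along $\pi$ by at most
$$(m-1)\sum_{j>J}(m+1)^{-j}<(m+1)^{-J}.$$
So her mean reward on $\pi$ is below $Z_i(ht')$. If $t'\in\mathrm{Win}_i$, she gains by moving to $t'$ and using continuation 1. Otherwise she has no reply in $\mathrm{Win}_i$, so $i\in L$, and she gains by using continuation 2. Both cases contradict equilibrium. ∎

### Proof of Proposition 17: from a safe machine to a certificate

A *factor* of a word is a contiguous part of it, finite or infinite. We use the following form of edge splitting.

**Lemma 19.** *Consider a finite turn-based game between X and Y with a fixed initial vertex. For each positional strategy $\theta$ of Y, choose an ultimately periodic play $\pi_\theta$ consistent with $\theta$. Then X has a finite-state strategy each of whose plays is an interleaving of factors of the $\pi_\theta$, with at most one factor for each $\theta$.*

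*Proof.* We use induction on the number of edges. If Y never has a choice, X follows the one chosen play. Otherwise split the edges leaving some vertex $y$ of Y into two non-empty sets. The two resulting games partition the positional strategies of Y, and induction gives strategies $\sigma_1,\sigma_2$ for them.

If no play of $\sigma_2$ visits $y$, then $\sigma_2$ works. Otherwise fix a finite play of $\sigma_2$ that ends in $y$. Player X simulates one play in each game, the first from the initial vertex and the second from this finite play. She begins in the first. At each visit to $y$, she resumes the simulation whose game contains the edge chosen by Y.

The real play interleaves a factor of a play of $\sigma_1$ with a factor of a play of $\sigma_2$. A factor of an interleaving of factors is again such an interleaving. ∎

**Levels.** Let $R$ be safe. Let $Q$ be the set of *nodes* of the product of the arena with its automaton, so that $R_i$ is a function of the node. We play the punishment games on $Q$.

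Let $P_i(q)$ be the set of $x\in\{0,1\}\times\mathbb R$ for which the others have a finite-state strategy from $q$ whose ultimately periodic plays all give player $i$ at most $x$. These sets are upward closed, and hence form a chain. Say that $q$ has a *higher level* than $q'$ for $i$ if $P_i(q)\subsetneq P_i(q')$.

Payoffs do not depend on finite prefixes, so $P_i(q)=\bigcup_{a_{-i}}\bigcap_{a_i}P_i(\mathrm{tr}(q,a))$. That is,
$$\mathrm{level}_i(q)=\min_{a_{-i}}\max_{a_i}\ \mathrm{level}_i(\mathrm{tr}(q,a)).\tag{5}$$
By positional determinacy of parity games, $P_i(q)$ contains a pair with first component 0 exactly when $q\notin\mathrm{Win}_i$. So nodes in $\mathrm{Win}_i$ have higher levels than all others.

**Outside $\mathrm{Win}_i$.** For $q\notin\mathrm{Win}_i$, player $i$ has a positional strategy $\tau_q$ whose ultimately periodic plays from $q$ all have payoff in $P_i(q)$.

Suppose not. For each of her positional strategies, choose an ultimately periodic play with payoff outside $P_i(q)$. These plays all violate $\gamma_i$. Let $(0,x)$ be their largest payoff. Any infinite interleaving of finitely many of their factors violates $\gamma_i$ and has mean at most $x$. So Lemma 19 gives $(0,x)\in P_i(q)$, a contradiction.

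From $q$, the strategy $\tau_q$ never reaches a level below that of $q$. Otherwise the others could go there and hold her to a payoff outside $P_i(q)$.

**Inside $\mathrm{Win}_i$.** Let $q\in\mathrm{Win}_i$, and fix a positional strategy $\theta$ of the others. In the resulting graph, consider the simple cycles whose nodes all lie on some closed walk that is reachable from $q$ and satisfies $\gamma_i$. Choose such a cycle $c_\theta$ of greatest mean $z_\theta$. Let $b_\theta$ be the closed walk, started at the same node, and let $g_\theta$ be a path from $q$ to that node.

A closed walk decomposes into simple cycles, so $\theta$ holds player $i$ to $(1,z_\theta)$. Hence $(1,z)\in P_i(q)$ for $z=\min_\theta z_\theta$.

Apply Lemma 19 to the plays $g_\theta(c_\theta^kb_\theta)^\omega$. It gives her a finite-state strategy $\rho_{q,k}$ all of whose plays satisfy $\gamma_i$. Every factor of length at most $k$ of such a play consists, as a multiset, of whole cycles $c_\theta$ and a number of other nodes bounded independently of $k$.

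So $\rho_{q,k}$ secures mean $z-O(1/k)$, and therefore $P_i(q)=\{x:x\ge(1,z)\}$. We may thus identify this level with $z$. For large $k$, the strategy $\rho_{q,k}$ never reaches a lower level, by the same argument as for $\tau_q$.

Identify a finite word with the vector that counts its nodes. The simple cycles of $R_i$-mean at least $z$ generate a rational polyhedral cone. Write it as $\{y:f(y)\ge0\text{ for all }f\in\Phi_{i,z}\}$, where $\Phi_{i,z}$ is a finite set of integer linear forms. This is possible even if $R$ is irrational. By the description of factors above, there is an integer $C$, independent of $i$, $q$ and $k$, such that
$$f(y)\ge-C\quad\text{for all $f\in\Phi_{i,z}$ and all factors $y$ of length at most $k$ of plays of $\rho_{q,k}$}.\tag{6}$$

**The labelling.** Let $h$ end in the node $q$. Its *anchor* for $i$ is the first node of its longest suffix of constant level.

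Rank the successors in $\mathrm{Win}_i$ by level, above all others. If $q\in\mathrm{Win}_i$, or $h$ contains a drop for $i$, give all other successors the same rank. Otherwise rank them by level, with one refinement. Among those of the same level as $q$, the ones that $\tau_{\mathrm{anchor}}$ chooses at $q$ for some $a_{-i}$ go above the rest.

Fine $i$ at $h$ if $q\in\mathrm{Win}_i$ and some suffix $y$ of $h$ has constant level $z$, starts after her previous fine (if any), and has $f(y)<-C$ for some $f\in\Phi_{i,z}$.

This labelling is finite-state. It suffices to store the node, the anchors, which players have had a drop, and for each $f$ its least value on the eligible suffixes. Counting the empty suffix, that value is an integer in $[-C,0]$. We record two facts.

- **(I)** On a history outside $\mathrm{Win}_i$ with no drop for $i$, levels do not decrease, and the part from the anchor is consistent with $\tau_{\mathrm{anchor}}$. To see this by induction, note that the replies of $\tau_{\mathrm{anchor}}$ have at least the current level. By (5), the base is then the rank of its replies of exactly that level. A step of base rank is consistent with $\tau_{\mathrm{anchor}}$, and a step of higher rank raises the level.
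- **(II)** In $\mathrm{Win}_i$, the base is the rank of the current level, by (5). There player $i$ always has a reply in $\mathrm{Win}_i$. So a $\emptyset$-stable step stays in $\mathrm{Win}_i$ and does not lower her level.

**Condition (C2).** Consider a history of $\emptyset$-stable steps, and the steps whose rank for $i$ differs from her base. Before her first drop, and after entering $\mathrm{Win}_i$, each of these raises her level. After a drop and outside $\mathrm{Win}_i$, the only such step is one that enters $\mathrm{Win}_i$. So $K=n(2|Q|+2)$ suffices.

**Condition (C3).** Let $h$ end in $q\in\mathrm{Win}_i$. For large $k$, let player $i$ follow $\rho_{q,k}$, restarting from the current node whenever the level rises. She makes no drop and achieves $\gamma_i$. By (6), any two of her fines after $h$ are more than $k$ rounds apart.

The permit game is finite and $\omega$-regular. If she loses it, her opponent has a finite-state winning strategy. Let $M$ be the number of pairs of a position and a memory state. This strategy issues a permit in any $M$ consecutive rounds, since otherwise she could repeat a cycle without new permits forever and win.

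But then the strategy above, with $k>M$, always has a permit when it needs one. It therefore wins, a contradiction.

**Condition (C1).** Suppose that a sustainable path $\pi$ violates $\varphi$, and let $L$ be the set of players whose goals it violates. If $\pi$ enters $\mathrm{Win}_i$, then by (II) the level of $i$ is eventually some constant $z_i$. There are finitely many fines, so the partial sums along $\pi$ of every $f\in\Phi_{i,z_i}$ are integers bounded below.

Choose an infinite sequence of late positions with the same state of the labelling automaton, such that exactly the recurring nodes occur between any two of them. By Dickson's lemma, two of these positions enclose a segment on which all these forms are non-negative. The segment lies in each of the cones, so it has $R_i$-mean at least $z_i$ for each such $i$.

Let $\pi'$ follow $\pi$ up to this segment and then repeat it forever. Then $\pi'$ violates $\varphi$ and exactly the goals of $L$, and all its steps are $L$-stable. Choose the witnessing profiles ultimately periodically. We claim that the payoff of each player $i$ on $\pi'$ lies in $P_i(t)$ for each of her replies $t$ to these profiles.

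- Let $i\in L$. She is always content and outside $\mathrm{Win}_i$, so she has no drop. By (I), her payoff lies in $P_i$ of her last anchor. Every reply has at most the level of the actual successor, and hence at most the level of that anchor.
- Let $i\notin L$. If $t\notin\mathrm{Win}_i$, then $P_i(t)$ contains every payoff with first component 1. If $t\in\mathrm{Win}_i$, she is content, so $\pi'$ enters $\mathrm{Win}_i$ and by (II) the level of $t$ is at most $z_i$. Her payoff is at least $(1,z_i)$.

Let the players follow the chosen profiles. If player $i$ deviates and reaches $t$, the others switch to a finite-state strategy that holds her to her payoff on $\pi'$. This is a finite-state Nash equilibrium that violates $\varphi$, which contradicts the safety of $R$. So (C1) holds, and the labelling is a certificate. ∎
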